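\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\angles}[1]{\langle #1\rangle}
\newcommand{\bv}{\mathbf v}
\newcommand{\bp}{\mathbf p}
\newcommand{\by}{\mathbf y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\LH}{\mathrm{LH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HL}{\mathrm{HL}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
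\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[An energy-critical Whitham--Boussinesq system]
{Global regularity and decay of axisymmetric waves for an energy-critical Whitham--Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35B40, 76B15}

\begin{document}

\begin{abstract}
We study the two-dimensional Whitham--Boussinesq system of Dinvay, Dutykh and Kalisch, for which the energy space is critical. We prove that axisymmetric solutions of small energy are global, that their Sobolev norms stay bounded for all time, and that they disperse. No other norm is assumed small and no decay at infinity is imposed. In the axisymmetric class the problem is well-posed at every regularity above the energy space. The proof combines a normal form, a local smoothing estimate and a Morawetz identity.
\end{abstract}

\maketitle

\section{Introduction}

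The subject of this paper is the system
\begin{equation}\label{wb}
\left\{
\begin{aligned}
\partial_t\eta+\nabla\cdot\bv&=-K^2\nabla\cdot(\eta\bv),\\
\partial_t\bv+K^2\nabla\eta&=-K^2\nabla(|\bv|^2/2)
\end{aligned}
\right.
\end{equation}
on $\R^{2+1}$, where $K=\sqrt{\tanh|D|/|D|}$ and $D=-i\nabla$. It is a fully dispersive model for gravity waves on a layer of water, with surface elevation $\eta$ and curl free velocity $\bv$. The data
\begin{equation}\label{data}
(\eta,\bv)(0)=(\eta_0,\bv_0)\in X^s:=H^s(\R^2)\times\big(H^{s+1/2}(\R^2)\big)^2
\end{equation}
are measured in the norm $\norm{(\eta,\bv)}_{X^s}^2=\norm{\eta}_{H^s}^2+\norm{K^{-1}\bv}_{H^s}^2$. The flow conserves
\begin{equation}\label{ham}
\mathcal H(\eta,\bv)=\frac12\int_{\R^2}\big(\eta^2+|K^{-1}\bv|^2+\eta|\bv|^2\big)\,dx ,
\end{equation}
so a solution that is initially small in the energy space $X^0$ stays small there. This alone does not prevent singularities. If $\tanh|D|$ is replaced by $1$, as is appropriate for short waves, both \eqref{wb} and \eqref{ham} are invariant under
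\[
(\eta,\bv)(t,x)\mapsto(\lambda\eta,\lambda^{1/2}\bv)(\lambda^{1/2}t,\lambda x).
\]
The problem is thus energy-critical: conservation of energy does not forbid concentration at a point.

The one-dimensional version of \eqref{wb} was introduced in \cite{DDK} and solved locally in \cite{Dinvay}. Dinvay, Selberg and Tesfahun \cite{DST} proved that it is globally well-posed for small energy, which in one dimension is subcritical. In two dimensions they obtained local well-posedness for $s>1/4$. They pointed to the gap between this exponent and the energy space as the obstacle to global existence. Later work on \eqref{wb} and its relatives gave long but finite lifespans in terms of the physical parameters; see Tesfahun \cite{Tesfahun} and also \cite{Emerald,Paulsen,PSTT}. We know of no published global result for \eqref{wb}.

Two recent results on neighbouring equations should be mentioned. Kwak and Mu\~noz \cite{KM} prove local energy decay for small radial solutions of the two-dimensional Hamiltonian $abcd$ system, where a fixed point argument already works in the energy space. Ifrim, Pineau and Tataru \cite{IPT} prove global well-posedness for three-dimensional deep water waves, without symmetry or localization. Their data are small in a critical Besov space which lies two derivatives above the energy.

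We settle the question of global existence for small energy in the class of axisymmetric waves. Let $X^s_\rad$ consist of the pairs in $X^s$ with $\eta$ radial and $\bv$ of the form $g(|x|)x$. Let $P_\lambda$, $\lambda=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley projections.

\begin{theorem}[Global existence and decay]\label{thm-global}
There is $\delta>0$ with the following property. Let $s\ge0$ and let $(\eta_0,\bv_0)\in X^s_\rad$ satisfy $\norm{(\eta_0,\bv_0)}_{X^0}\le\delta$. Then \eqref{wb}, \eqref{data} has a solution in $C(\R;X^s_\rad)$ which conserves $\mathcal H$ and satisfies
\begin{equation}\label{mainbound}
\sup_{t\in\R}\norm{(\eta,\bv)(t)}_{X^s}^2
+\sum_\lambda\lambda^{2s-3/2}\norm{P_\lambda(\eta,K^{-1}\bv)}_{L^2(\R;L^\infty)}^2
\le C_s\norm{(\eta_0,\bv_0)}_{X^s}^2,
\end{equation}
\begin{equation}\label{decay}
\sup_{x_0\in\R^2}\norm{\eta(t)}_{L^2(|x-x_0|\le1)}+\norm{\bv(t)}_{L^4}\to0\qquad(t\to\pm\infty).
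\end{equation}
If $s>0$, the solution is unique in $C(\R;X^s_\rad)$ and depends continuously on the data, uniformly on bounded time intervals.
\end{theorem}

The constant $\delta$ does not depend on $s$. In particular smooth data of small energy give smooth solutions, however steep they are. For data of any size we have the following result.

\begin{theorem}[Local existence and continuation]\label{thm-local}
Let $s>0$. For every $N_0$ there is $T=T(s,N_0)>0$ such that data in $X^s_\rad$ of norm at most $N_0$ generate a solution in $C([0,T];X^s_\rad)$. It is unique in this space and depends continuously on the data. Moreover, there is an absolute constant $\eps_0>0$ such that if the maximal time $T^*$ is finite and the solution is bounded in $X^0$ on $[0,T^*)$, then
\[
\limsup_{\lambda\to\infty}\ \sup_{0\le t<T^*}\norm{P_\lambda(\eta,\bv)(t)}_{X^0}\ge\eps_0 .
\]
\end{theorem}

\begin{remark}
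We do not prove global existence without symmetry. For $s=0$ the solution is a strong limit of smooth solutions, and we do not prove that it is unique. We make no claim of scattering to a linear wave.
\end{remark}

The paper is organized around one estimate: an $L^2_tL^\infty_x$ bound for each dyadic piece of the solution, scale invariant at high frequency. Section \ref{sec-diag} reduces \eqref{wb} to a scalar equation. In Section \ref{sec-lin} we show that for radial functions this bound follows from local energy decay and an $L^2_{t,x}$ bound on the source term. Local energy decay is proved by positive commutators rather than by Duhamel's formula. This lets us keep the potential created by the lower frequencies as part of the linear operator.

At high frequency, in Section \ref{sec-high}, a normal form removes all other quadratic terms. At low frequency the waves are nearly non-dispersive and the normal form is singular. In Section \ref{sec-low} we therefore leave the interactions between long waves in place and use a Morawetz identity in which they cancel. The resulting inequalities are linear in the space-time norms, with coefficients that are small by conservation of energy. They are closed in Section \ref{sec-apriori}, and the theorems are proved in Section \ref{sec-proof}.

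Several ideas are borrowed. Normal forms go back to Shatah \cite{Shatah}. Guo and Nakanishi \cite{GN} combined them with radial Strichartz estimates \cite{GW} to treat the Zakharov system with small energy. We follow Ifrim and Tataru \cite{IT} in keeping the leading low--high term and removing only the rest. The commutator argument is Kato's \cite{Kato}, and the use of short time intervals is in the spirit of \cite{KT,KK}. Morawetz estimates based on the momentum of water waves were introduced by Alazard, Ifrim and Tataru \cite{AIT}.

\section{Diagonalization and non-dispersive estimates}\label{sec-diag}

Put $\omega=|D|K$, $\cR=\nabla|D|^{-1}$ and $\cT=K^2\nabla=\omega K\cR$. For a complex function $f$ write
\[
\eta[f]=\re f,\qquad \bv[f]=K\cR\im f .
\]
The map $u\mapsto(\eta[u],\bv[u])$ is an isometry of the radial functions in $H^s$ onto $X^s_\rad$. It turns \eqref{wb} into
\begin{equation}\label{eq}
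\cL u=Q(u,u),\qquad \cL=\partial_t+i\omega,
\end{equation}
where $Q$ is the symmetric real-bilinear operator
\[
Q(f,g)=-\tfrac12\cT\cdot\big(\eta[f]\bv[g]+\eta[g]\bv[f]\big)-\tfrac i2\,\omega\big(\bv[f]\cdot\bv[g]\big).
\]
Since $H^{1/2}\subset L^4$, $Q$ maps $L^2\times L^2$ to $H^{-1/2}$. A \emph{solution} will always be a radial function in $C(I;L^2)$ that satisfies \eqref{eq} in the sense of distributions. The symmetry $u(t)\mapsto\bar u(-t)$ allows us to consider only $t\ge0$.

We use two facts from \cite{DST}. By \cite[Lemma 3]{DST}, data in $H^1$ generate a unique local solution in $C([0,T];H^1)$, with $T$ depending only on their norm. It is radial if the data are, and it conserves $\mathcal H$. By \cite[Lemma 8]{DST}, the function $\omega(r)=\sqrt{r\tanh r}$ satisfies
\begin{equation}\label{omega}
\omega'(r)\sim\angles r^{-1/2},\qquad -\omega''(r)\sim r\angles r^{-5/2}\qquad(r>0).
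\end{equation}
Hence the functions $\omega_\lambda(r)=\omega(\lambda r)/\omega(\lambda)$, $\lambda>0$, are bounded in $C^\infty([\frac1{32},32])$, and on this interval $\omega_\lambda'\sim1$ and $-\omega_\lambda''\sim\min(1,\lambda)^2$.

Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Let $\dot P_\mu=\chi(|D|/\mu)-\chi(2|D|/\mu)$ for $\mu\in2^\Z$. Set $P_1=\sum_{\mu\le1}\dot P_\mu$ and $P_\lambda=\dot P_\lambda$ for $\lambda\ge2$. We write $f_\lambda=P_\lambda f$, $\dot f_\mu=\dot P_\mu f$ and $f_{\le\lambda}=P_{\le\lambda}f=\chi(|D|/\lambda)f$. Indices of undotted pieces are always at least $1$. For $\lambda\ge16$,
\begin{equation}\label{tri}
P_\lambda Q(f,g)=P_\lambda Q(f_{\le\lambda/16},g)+P_\lambda Q(f,g_{\le\lambda/16})
+\sum_{(\nu,\nu')\in\mathcal I_\lambda}P_\lambda Q(f_\nu,g_{\nu'}),
\end{equation}
where $\mathcal I_\lambda=\{\nu,\nu'\ge\lambda/8,\ \frac1{32}\le\nu/\nu'\le32\}$. In the first two terms the high factor contributes only through its pieces with $\lambda/4\le\nu\le4\lambda$, a range which we denote by $\nu\approx\lambda$. For $\lambda\le8$ only the last sum is present.

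Bernstein's inequality gives
\begin{equation}\label{crude0}
\norm{P_\lambda Q(f_\nu,g_{\nu'})}_{L^2}\lesssim\min(\lambda,\nu,\nu')\min(\nu,\nu')^{-1/2}\norm{f_\nu}_{L^2}\norm{g_{\nu'}}_{L^2}.
\end{equation}
Summing, we get
\begin{align}
\norm{P_\lambda Q(u,u)}_{L^2}&\lesssim\lambda^{1/2-s}\norm u_{L^2}\norm u_{H^s}\qquad(0\le s\le1),\label{crude1}\\
\norm{P_\lambda Q(f,g)}_{L^2}&\lesssim\lambda^{3/4}\sup_\nu\norm{f_\nu}_{L^2}\ \sup_\nu\nu^{-1/4}\norm{g_\nu}_{L^2}.\label{crude2}
\end{align}
For $\lambda=1$ the left sides may be replaced by $\sum_{\mu\le1}\norm{\dot P_\mu Q}_{L^2}$, because the symbols of $\cT$ and $\omega$ are $O(|\xi|)$.

\section{Function spaces and linear estimates}\label{sec-lin}

\subsection{Function spaces}
Let $I=[0,T]$ with $T<\infty$, and abbreviate $L^q(I;L^r(\R^2))$ to $L^qL^r$. Implicit constants do not depend on $T$ unless we say so. Put $\ell(r)=\log(2+r)$ and
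\[
\norm f_{\cU_\mu}=\mu\sup_{x_0}\norm f_{L^2(|x-x_0|\le1/\mu)}\lesssim\min\big(\norm f_{L^\infty},\mu\norm f_{L^2}\big).
\]
This norm is translation invariant. If $\Pi$ is convolution with $\phi_\mu=\mu^2\phi(\mu\,\cdot)$, where $\phi$ is a Schwartz function, then
\begin{equation}\label{U}
\norm{\Pi(fg)}_{L^2}+\norm{f\,\Pi g}_{L^2}\lesssim\norm f_{\cU_\mu}\norm g_{L^2},\qquad
\norm{\Pi f}_{L^\infty}\lesssim\norm f_{\cU_\mu}.
\end{equation}
Indeed, $|\Pi(fg)|^2\le(|\phi_\mu|*|f|^2)(|\phi_\mu|*|g|^2)$, and the bound for $f\,\Pi g$ follows by duality.

For $\lambda\ge2$ define
\[
S_\lambda(f)=\sup_{0<\mu\le\lambda}\frac{\norm{f_\lambda}_{L^2\cU_\mu}}{\mu^{1/2}\lambda^{1/4}\ell(\lambda/\mu)},\qquad
Y_\lambda(f)=\lambda^{-1/4}\norm{\cL f_\lambda}_{L^2L^2},
\]
and let $S_1(f)=\sum_{\mu\le1}\norm{\dot f_\mu}_{L^2L^\infty}$ and $Y_1(f)=\sum_{\mu\le1}\norm{\cL\dot f_\mu}_{L^2L^2}$. For all $\lambda\ge1$ put
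\[
E_\lambda(f)=\norm{f_\lambda}_{L^\infty L^2},\qquad Z_\lambda=S_\lambda+Y_\lambda,\qquad A_\lambda=E_\lambda+Z_\lambda .
\]
By \eqref{U},
\begin{equation}\label{S}
\norm{f_\lambda}_{L^2L^\infty}\lesssim\lambda^{3/4}S_\lambda(f),\qquad
\norm{\bv[f_\lambda]}_{L^2L^\infty}\lesssim\lambda^{1/4}S_\lambda(f).
\end{equation}
We have the trivial bound $S_\lambda\lesssim T^{1/2}\lambda^{1/4}E_\lambda$. With \eqref{crude1} it shows that every solution satisfies
\begin{equation}\label{trivial}
Z_\lambda(u)\lesssim T^{1/2}\lambda^{1/4-s}\big(1+\norm u_{L^\infty L^2}\big)\norm u_{L^\infty H^s}\qquad(0\le s\le1).
\end{equation}
Finally, for $\lambda\in2^\Z$ the local energy norm is
\[
\norm f_{LE_\lambda}=\sup_{R\ge1/\lambda}\Big(\frac{\omega(\lambda)}{\lambda R}\Big)^{1/2}\norm f_{L^2(I\times\{|x|\le R\})}
\le\omega(\lambda)^{1/2}\norm f_{L^2L^2}.
\]
Convolution with $\phi_\lambda$ is bounded in this norm.

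\subsection{Linear estimates}

\begin{lemma}[From local energy to Strichartz norms]\label{lem-rad}
Let $\lambda\in2^\Z$, let $f$ be radial, and put
\[
N=\norm{\dot f_\lambda}_{L^\infty L^2}+\norm{\dot f_\lambda}_{LE_\lambda}+\omega(\lambda)^{-1/2}\norm{\cL\dot f_\lambda}_{L^2L^2}.
\]
Then $S_\lambda(f)\lesssim N$ if $\lambda\ge2$, and $\norm{\dot f_\lambda}_{L^2L^\infty}\lesssim\lambda^{1/4}N$ if $\lambda\le1$.
\end{lemma}

\begin{proof}
Write $\dot f_\lambda(t,x)=\lambda N g(\omega(\lambda)t,\lambda x)$ and $\gamma=\min(1,\lambda)$. Now $\cL=\partial_t+i\omega_\lambda$, the function $g$ has frequencies in $\frac12\le|\xi|\le2$, and on the rescaled time interval
\[
\norm g_{L^\infty L^2}\le1,\qquad \norm{\cL g}_{L^2L^2}\le1,\qquad \norm g_{L^2L^2(|x|\le R)}\le R^{1/2}\quad(R\ge1).
\]

\emph{Step 1.} Let $\phi$ be radial with frequencies in $\frac14\le|\xi|\le4$, let $\rho\ge1$, and let $J$ be an interval. We claim that
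\begin{equation}\label{free}
\norm{e^{-it\omega_\lambda}\phi}_{L^2(J;L^\infty(|x|\ge\rho))}\lesssim(\gamma\rho)^{-1/2}|J|^{1/4}\norm\phi_{L^2}.
\end{equation}
It suffices to bound the map $\phi\mapsto(e^{-it\omega_\lambda}\phi)(r(t))$ into $L^2(J)$, where $r(t)\ge\rho$ is any measurable function. Its $TT^*$ kernel is
\[
\int e^{-i(t-t')\omega_\lambda(k)}J_0(kr(t))J_0(kr(t'))\,\beta(k)\,dk
\]
with a fixed $\beta\in C_c^\infty(\frac18,8)$. The Bessel function has the form $J_0(y)=e^{iy}b(y)+e^{-iy}\bar b(y)$, with $|b^{(j)}(y)|\lesssim y^{-1/2-j}$ for $y\ge\frac18$. This gives four oscillatory integrals. Their phases have second derivative of size $\gamma^2|t-t'|$, and their amplitudes have total variation $O(1/\rho)$. By van der Corput's lemma \cite[Chapter VIII]{Stein} the kernel is $O((\gamma\rho)^{-1}|t-t'|^{-1/2})$. Schur's test gives \eqref{free}.

\emph{Step 2.} We show that
\begin{equation}\label{ann}
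\norm g_{L^2L^\infty(|x|\le2)}\lesssim1,\qquad
\norm g_{L^2L^\infty(\rho\le|x|\le2\rho)}\lesssim\min(1,\gamma^{-1/2}\rho^{-1/8})\quad(\rho\ge1).
\end{equation}
Take a radial Schwartz function $\psi$ with $|\psi|\ge1$ on $|x|\le2$ and $\widehat\psi$ supported in $|\xi|\le\frac14$. Put $g^\rho=\psi(\cdot/\rho)g$. Summing over dyadic shells gives $\norm{\angles{x/\rho}^{-1}g}_{L^2L^2}\lesssim\rho^{1/2}$. On the frequencies involved, $\omega_\lambda$ can be replaced by a multiplier with Schwartz kernel. Therefore
\[
\norm{g^\rho}_{L^2L^2}\lesssim\rho^{1/2},\qquad
\norm{\cL g^\rho}_{L^2L^2}\lesssim1+\rho^{-1}\norm{\angles{x/\rho}^{-1}g}_{L^2L^2}\lesssim1 .
\]
The two bounds by $1$ in \eqref{ann} follow from Bernstein's inequality and the radial Sobolev inequality $|\phi(x)|\lesssim|x|^{-1/2}\norm\phi_{H^1}$ of \cite{Strauss}.

For the remaining bound put $\tau=\rho^{1/2}$. Suppose first that the time interval has length at least $\tau$, and split it into intervals $J_k$ with $\tau\le|J_k|\le2\tau$. Choose $t_k\in J_k$ with $\norm{g^\rho(t_k)}_{L^2}\le\tau^{-1/2}\norm{g^\rho}_{L^2(J_k;L^2)}$. Duhamel's formula from $t_k$ and \eqref{free} give
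\[
\norm{g^\rho}_{L^2(J_k;L^\infty(|x|\ge\rho))}\lesssim(\gamma\rho)^{-1/2}
\Big(\tau^{-1/4}\norm{g^\rho}_{L^2(J_k;L^2)}+\tau^{3/4}\norm{\cL g^\rho}_{L^2(J_k;L^2)}\Big).
\]
The $\ell^2$ sum in $k$ is $\lesssim(\gamma\rho)^{-1/2}(\tau^{-1/4}\rho^{1/2}+\tau^{3/4})=2\gamma^{-1/2}\rho^{-1/8}$. If the time interval is shorter than $\tau$, apply Duhamel's formula once and use $\norm g_{L^\infty L^2}\le1$.

\emph{Step 3.} If $\lambda\le1$, summing \eqref{ann} over dyadic $\rho$ gives $\norm g_{L^2L^\infty}^2\lesssim\ell(1/\lambda)$. Hence $\norm{\dot f_\lambda}_{L^2L^\infty}\lesssim\lambda^{1/2}\ell(1/\lambda)^{1/2}N\lesssim\lambda^{1/4}N$.

Let $\lambda\ge2$ and $0<\mu\le1$. A disc of radius $1/\mu$ centred at $\rho\le|x_0|\le2\rho$, with $\rho\ge2/\mu$, has $\gtrsim\mu\rho$ disjoint rotated copies in $\{|x|\le3\rho\}$. A disc centred at $|x_0|\ge2\mu^{-4}$ lies in $\{|x|\ge\mu^{-4}\}$. As $g$ is radial,
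\[
\norm g_{\cU_\mu}^2\lesssim\sum_{\substack{\rho=2^k/\mu,\ k\ge0\\ \rho\le2\mu^{-4}}}\frac\mu\rho\norm g_{L^2(|x|\le3\rho)}^2+\norm g_{L^\infty(|x|\ge\mu^{-4})}^2 .
\]
By \eqref{ann}, the time integral of the right side is $O(\mu\,\ell(1/\mu))$. Undoing the scaling gives $S_\lambda(f)\lesssim N$.
\end{proof}

We next allow a potential. Fix $\lambda\ge16$ and a real radial cutoff $\widetilde P$ which equals $1$ for $\lambda/8\le|\xi|\le8\lambda$ and is supported in $\lambda/16\le|\xi|\le16\lambda$. For a function $f$, with $\eta=\eta[f]$ and $\bv=\bv[f]$, define
\begin{equation}\label{V}
\cV_fg=\tfrac12\big(\bv\cdot\widetilde P\cT g+\widetilde P\cT\cdot(\bv g)\big)
+\tfrac i4\big(\eta\,\widetilde P\omega K^2g+\widetilde P\omega K^2(\eta g)\big).
\end{equation}
This operator is skew-adjoint on $L^2$, with norm $\lesssim\norm\bv_{L^\infty}+\lambda^{-1/2}\norm\eta_{L^\infty}$.

\begin{lemma}[Local smoothing]\label{lem-ls}
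There is $c>0$ such that the following holds. Suppose that
\[
\lambda^{-1/2}\norm{\bv[f]}_{L^\infty L^\infty}+\lambda^{-1}\norm{\eta[f]}_{L^\infty L^\infty}\le c .
\]
Let $w\in W^{1,1}(I;L^2)$ have frequencies in $\Sigma=\{|\xi|\le4\lambda,\ \xi\cdot\mathbf e\ge\lambda/8\}$, where $|\mathbf e|=1$, and let $(\cL+\cV_f)w=F+F'$. Then
\[
\norm w_{L^\infty L^2}^2+\norm w_{LE_\lambda}^2\lesssim\norm{w(0)}_{L^2}^2
+\norm w_{L^\infty L^2}\norm F_{L^1L^2}+\norm w_{L^2L^\infty}\norm{F'}_{L^2L^1}.
\]
\end{lemma}

\begin{proof}
Take $\mathbf e=(1,0)$ and rescale as in Lemma \ref{lem-rad}. Then $\Sigma$ is a fixed set and the coefficients of $\cV_f$ are $O(c)$. After cutting off $\omega_\lambda$ outside a neighbourhood of $\Sigma$, all multipliers lie in a bounded subset of $C_c^\infty$. For a bounded real function $h(x)$,
\begin{equation}\label{comm}
\frac d{dt}\angles{hw,w}=\angles{[i\omega_\lambda+\cV_f,h]w,w}+2\re\angles{F+F',hw}.
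\end{equation}
The choice $h=1$ bounds $\norm w_{L^\infty L^2}$.

Next let $h=\arctan(\kappa(x_1-a))$ and $q=\angles{\kappa(x_1-a)}^{-1}$, with $a\in\R$ and $0<\kappa\le1$. Then $\partial_1h=\kappa q^2$, $|\partial_1q|\le\kappa q$ and $q(x)\lesssim\angles{x-y}q(y)$. It follows that
\begin{gather*}
|h(y)-h(x)-\kappa q(x)q(y)(y_1-x_1)|\lesssim\kappa^2q(x)q(y)\angles{x-y}^4,\\
|q(x)-q(y)|\lesssim\kappa q(y)\angles{x-y}^2 .
\end{gather*}
Hence, for a symbol $p\in C_c^\infty$, we have $i[p(D),h]=\kappa\,q\big((\partial_1p)(D)+O(\kappa)\big)q$, where the error is measured in the operator norm on $L^2$. In particular $|\angles{[\cV_f,h]w,w}|\lesssim c\kappa\norm{qw}_{L^2}^2$.

Let $\theta\in C_c^\infty$ equal $1$ on $\Sigma$ and be supported where $\partial_1\omega_\lambda\ge c_1>0$. Then $(1-\theta(D))qw=[q,\theta(D)]w$ has norm $O(\kappa)\norm{qw}_{L^2}$. Consequently
\[
\angles{[i\omega_\lambda+\cV_f,h]w,w}\ge\kappa(c_1-C\kappa-Cc)\norm{qw}_{L^2}^2 .
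\]
Fix $\kappa$ and $c$ small and integrate \eqref{comm}. This bounds the $L^2_{t,x}$ norm of $w$ on each strip $|x_1-a|\le1$. A disc of radius $R\ge1$ is covered by $O(R)$ such strips.
\end{proof}

\section{Bilinear estimates at high frequency}\label{sec-high}

\subsection{Normal forms}
Let $\cB_m$ be the bilinear multiplier with symbol $m(\xi_1,\xi_2)$ and output frequency $\xi=\xi_1+\xi_2$. Suppose that $m$ is supported where $|\xi|$, $|\xi_1|$, $|\xi_2|$ are comparable to three given dyadic numbers, of which $\lambda_{\min}$ is the smallest and $\lambda_{\max}$ the largest. Use as coordinates the frequency $\zeta$ of size $\lambda_{\min}$ and one of the others, $\xi'$. We say that $m$ has \emph{size $a$} if
\[
|\partial_\zeta^\alpha\partial_{\xi'}^\beta m|\lesssim_{\alpha,\beta}a\,\lambda_{\min}^{-|\alpha|}\lambda_{\max}^{-|\beta|}.
\]
In this case
\begin{equation}\label{kernel}
\cB_m(f,g)=\iint k(y_1,y_2)f(\cdot-y_1)g(\cdot-y_2)\,dy_1dy_2,\qquad\norm k_{L^1}\lesssim a .
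\end{equation}
So $\cB_m$ obeys the H\"older and Bernstein inequalities and \eqref{U}, just like $a$ times a product. When the inputs are dyadic pieces, we insert slightly wider cutoffs into the symbol without comment.

Write $f^+=f$ and $f^-=\bar f$. For signs $\sigma_1,\sigma_2$ put $\Omega=\omega(|\xi|)-\sigma_1\omega(|\xi_1|)-\sigma_2\omega(|\xi_2|)$. Then
\begin{equation}\label{nf}
\cL\cB_{im/\Omega}(f^{\sigma_1},g^{\sigma_2})=-\cB_m(f^{\sigma_1},g^{\sigma_2})
+\cB_{im/\Omega}((\cL f)^{\sigma_1},g^{\sigma_2})+\cB_{im/\Omega}(f^{\sigma_1},(\cL g)^{\sigma_2}).
\end{equation}
We call $\cB_{im/\Omega}(f^{\sigma_1},g^{\sigma_2})$ the \emph{correction} of the source $\cB_m(f^{\sigma_1},g^{\sigma_2})$, and the last two terms in \eqref{nf} its \emph{cubic remainder}.

\begin{lemma}[Absence of resonances]\label{lem-res}
Let $m$ have size $a$, and suppose that on its support at least two of $|\xi|,|\xi_1|,|\xi_2|$ are at least $\frac12$. Then $m/\Omega$ has size $a/\omega(\lambda_{\min})$. If the two frequencies other than $\zeta$ enter $\Omega$ with the same sign, it has size $a/\omega(\lambda_{\max})$.
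\end{lemma}

\begin{proof}
Let $0<r_1\le r_2$, $r_2\ge\frac12$ and $r_3\le r_1+r_2$. We claim that
\[
\omega(r_1)+\omega(r_2)-\omega(r_3)\gtrsim\omega(r_1).
\]
If $r_1\ge\frac12$, concavity bounds the left side below by $2\omega(r_1)-\omega(2r_1)=2r_1(K(r_1)-K(2r_1))\gtrsim r_1^{1/2}$. If $r_1\le\frac12$, it is at least $r_1(2\omega(\frac12)-\omega'(\frac12))$, and the bracket is positive by strict concavity.

The three lengths satisfy the triangle inequalities. Hence $|\Omega|\gtrsim\omega(\lambda_{\min})$ always, and $|\Omega|\gtrsim\omega(\lambda_{\max})$ in the case of equal signs. In that case $\Omega$ obeys the derivative bounds of size $\omega(\lambda_{\max})$. In the case of opposite signs it obeys those of size $\omega(\lambda_{\min})$, since $\omega(|\xi'\pm\zeta|)-\omega(|\xi'|)$ obeys those of size $\lambda_{\min}\lambda_{\max}^{-1/2}$.
\end{proof}

\subsection{The main estimate}
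For nonnegative sequences $a$ and $b$ put
\begin{align*}
\LH_\lambda(a,b)&=\sum_{\mu\le\lambda/16}\ \sum_{\nu\approx\lambda}(\mu/\lambda)^{1/4}a_\mu b_\nu,\\
\HH_\lambda(a,b)&=\sum_{(\nu,\nu')\in\mathcal I_\lambda}(\lambda/\nu)^{1/4}\ell(\nu/\lambda)\,a_\nu b_{\nu'},\\
\HL_\lambda(a,b)&=\sum_{\nu\approx\lambda}\ \sum_{\mu\le\lambda/16}(\lambda/\mu)^{1/4}\ell(\lambda/\mu)\,a_\nu b_\mu .
\end{align*}
For a given function we also write
\[
e_\lambda=\sum_\mu\min\Big(\frac\mu\lambda,\frac\lambda\mu\Big)^{1/4}E_\mu,\qquad
d_\lambda=\sum_{\mu\le4\lambda}\Big(\frac\mu\lambda\Big)^{1/4}Z_\mu,\qquad
\alpha_\lambda=\sum_{\mu\le\lambda}\Big(\frac\mu\lambda\Big)^{1/4}A_\mu .
\]

\begin{proposition}\label{prop-high}
There is $c_0>0$ such that the following holds for $\lambda\ge16$ and solutions $u,u'\in C(I;H^s)$, $s>0$. In {\rm(i)} and {\rm(ii)} all norms are those of $u$.
\begin{enumerate}
\item[(i)] If $e_\lambda\le c_0$, then $Z_\lambda\lesssim e_\lambda+e_\lambda^{1/2}d_\lambda+\HH_\lambda(E,Z)$.
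\item[(ii)] If $\alpha_\lambda\le c_0$, then $A_\lambda\lesssim\norm{u_\lambda(0)}_{L^2}+(\LH_\lambda+\HH_\lambda)(A,A)$.
\item[(iii)] Let $U=u+u'$ and $z=u-u'$. If $T\le1$ and $\alpha_\lambda(U)\le c_0$, then
\[
A_\lambda(z)\lesssim\norm{z_\lambda(0)}_{L^2}+(\LH_\lambda+\HH_\lambda+\HL_\lambda)\big(A(U),A(z)\big).
\]
\end{enumerate}
The implicit constants do not depend on $s$.
\end{proposition}

\begin{proof}
In case (iii) we have $\cL z=Q(U,z)$ and use \eqref{tri}. In cases (i) and (ii) put $z=u$ and $U=2u$. The first two terms of \eqref{tri} for $Q(u,u)$ then add up to $P_\lambda Q(U_{\le\lambda/16},z)$, so there is no high--low term.

\emph{Step 1: the equation.} By a smooth angular partition of unity, $P_\lambda$ is a sum of four multipliers $\Gamma$, each supported in a sector $\xi\cdot\mathbf e\ge|\xi|/2$. Fix one of them. Let $f=\dot U_\mu$ with $\mu\in2^\Z$, $\mu\le\lambda/16$, and write $\eta=\eta[f]$, $\bv=\bv[f]$. Then
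\[
2\Gamma Q(f,z)=-\Gamma\cT\cdot(\bv\re z)-i\Gamma\omega(\bv\cdot K\cR\im z)-\Gamma\cT\cdot(\eta K\cR\im z).
\]
Move the outer multipliers past $\eta$ and $\bv$. Each commutator gains a factor $\mu/\lambda$, and so has size $K(\mu)\mu/\lambda=\omega(\mu)/\lambda$ as an operator on $(f^\pm,z^\pm)$. Since $\cR\cdot\cR=-1$, what remains is
\[
-\bv\cdot\cT\Gamma z+\eta\,\omega K^2\Gamma\im z
=-\bv\cdot\cT\Gamma z-\tfrac i2\eta\,\omega K^2\Gamma z+\tfrac i2\eta\,\omega K^2\Gamma\bar z .
\]
The first two terms on the right equal $-\cV_f\Gamma z$, up to commutators of the same size. The last term has size $\lambda^{-1/2}$. With $\cV=\frac12\cV_{U_{\le\lambda/16}}$ we obtain
\[
(\cL+\cV)\Gamma z=F_0+\text{sources of the following three types.}
\]
\begin{itemize}
\item Low--high: $\cB_m(\dot U_\mu^{\sigma_1},z_\nu^{\sigma_2})$ with $\mu\in2^\Z$, $\mu\le\lambda/16$ and $\nu\approx\lambda$. The size is $\omega(\mu)/\lambda$ if $\sigma_2=+$, and $\lambda^{-1/2}$ if $\sigma_2=-$.
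\item High--high: $\cB_m(U_\nu^{\sigma_1},z_{\nu'}^{\sigma_2})$ with $(\nu,\nu')\in\mathcal I_\lambda$, of size $\nu^{-1/2}$.
\item High--low: $\cB_m(U_\nu^{\sigma_1},z_\mu^{\sigma_2})$ with $\nu\approx\lambda$ and $2\le\mu\le\lambda/16$, of size $\mu^{-1/2}$.
\end{itemize}
The high--low sources and $F_0=\Gamma Q(U,z_1)$ occur only in case (iii).

\emph{Step 2: the normal form.} By Lemma \ref{lem-res}, the corrections of the three types have sizes $\lambda^{-1}$, $(\lambda\nu)^{-1/2}$ and $\mu^{-1}$, respectively. Let $B$ be their sum and put $w=\Gamma z+B$. The frequencies of $w$ lie within $\lambda/8$ of the support of $\Gamma$, hence in $\Sigma$. By \eqref{nf},
\[
(\cL+\cV)w=F+F'.
\]
Here $F'$ is the sum of the high--high cubic remainders, and $F$ is the sum of $F_0$, $\cV B$ and the other cubic remainders. Put
\[
b_0=\norm B_{L^\infty L^2},\quad b_1=\lambda^{1/4}\norm B_{L^2L^2},\quad
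f_1=\norm F_{L^1L^2},\quad f_2=\lambda^{3/4}\norm{F'}_{L^2L^1}.
\]
The table bounds the contribution of each dyadic interaction. In every product the first factor is a norm of $U$ and the second a norm of $z$. Its last column refers to $f_2$ in the middle row and to $f_1$ in the other two.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
&b_0&b_1+Y_\lambda(z)&\text{cubic remainder}\\\hline
\LH&\frac\mu\lambda E_\mu E_\nu&(\frac\mu\lambda)^{1/4}S_\mu E_\nu&(\frac\mu\lambda)^{1/4}(Y_\mu S_\nu+S_\mu Y_\nu)\\
\HH&(\frac\lambda\nu)^{1/2}E_\nu E_{\nu'}&(\frac\lambda\nu)^{1/4}\ell(\frac\nu\lambda)S_\nu E_{\nu'}&(\frac\lambda\nu)^{1/4}(Y_\nu E_{\nu'}+E_\nu Y_{\nu'})\\
\HL&E_\nu E_\mu&(\frac\lambda\mu)^{1/4}E_\nu S_\mu&(\frac\lambda\mu)^{1/4}\ell(\frac\lambda\mu)(Y_\nu S_\mu+S_\nu Y_\mu)
\end{array}
\]
In the first row, the entry $\mu=1$ stands for the sum over all $\dot U_\mu$ with $\mu\le1$.

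To verify the table we use \eqref{kernel}. The first column is Bernstein's inequality at the lowest frequency. In the second column, the original term $P_\lambda Q(U_{\nu_1},z_{\nu_2})$, which determines $Y_\lambda(z)$, carries the factor $\min(\nu_1,\nu_2)^{-1/2}$. In the first and third rows we place the low frequency input in $L^2L^\infty$ by \eqref{S}. In the middle row we use \eqref{U} and $\norm{U_\nu}_{L^2\cU_\lambda}\lesssim\lambda^{1/2}\nu^{1/4}\ell(\nu/\lambda)S_\nu(U)$.

In the last column, the factor containing $\cL$ is always placed in $L^2L^2$. The other factor is placed in $L^2L^\infty$ in the first row and in $L^\infty L^2$ in the second. In the third row we use $L^2L^\infty$ for $z_\mu$. For $U_\nu$ we use $L^2\cU_\mu$ and \eqref{U}, which gives the coefficient $\mu^{-1}\cdot\mu^{1/2}\lambda^{1/4}\ell(\lambda/\mu)\cdot\mu^{1/4}$.

The two remaining terms satisfy
\[
\norm{\cV B}_{L^1L^2}\lesssim b_1\sum_{\mu\le\lambda/16}\Big(\frac\mu\lambda\Big)^{1/4}S_\mu(U),\qquad
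\norm{F_0}_{L^1L^2}\le\norm{F_0}_{L^2L^2}\lesssim\sum_{\nu\approx\lambda}E_\nu(U)S_1(z),
\]
where $T\le1$ is used for $F_0$. All these sums converge by \eqref{trivial}, because $s>0$. In particular $w\in W^{1,1}(I;L^2)$.

\emph{Step 3: conclusion.} In all three cases $\sum_{\mu\le\lambda}(\mu/\lambda)^{1/2}E_\mu(U)\le2c_0$, so Lemma \ref{lem-ls} applies if $c_0$ is small. We have
\[
\norm w_{L^\infty L^2}\lesssim E_\lambda(z)+b_0,\qquad\norm w_{L^2L^\infty}\lesssim\lambda^{3/4}(S_\lambda(z)+b_1),\qquad\norm B_{LE_\lambda}\lesssim b_1 .
\]
Sum over the four sectors and apply Lemma \ref{lem-rad} to $z$. With $b_j$ and $f_j$ now denoting their maxima over the sectors, this gives
\[
A_\lambda(z)^2\lesssim\norm{z_\lambda(0)}_{L^2}^2+b_0^2+b_1^2+Y_\lambda(z)^2+(E_\lambda(z)+b_0)f_1+(S_\lambda(z)+b_1)f_2 .
\]
Absorbing $S_\lambda(z)$ into the left side, we get
\begin{equation}\label{master}
A_\lambda(z)\lesssim\norm{z_\lambda(0)}_{L^2}+b_0+b_1+Y_\lambda(z)+f_2+\big((E_\lambda(z)+b_0)f_1\big)^{1/2}.
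\end{equation}
For (ii) and (iii) we absorb $E_\lambda(z)$ as well, and use the table and $\norm{\cV B}_{L^1L^2}\lesssim c_0b_1$. For (i) the table gives
\[
\norm{u_\lambda(0)}_{L^2}+E_\lambda+b_0\lesssim e_\lambda,\qquad
b_1+Y_\lambda+f_2\lesssim e_\lambda d_\lambda+\HH_\lambda(E,Z),\qquad
f_1\lesssim d_\lambda^2+d_\lambda b_1 .
\]
The last term of \eqref{master} is then $\lesssim e_\lambda^{1/2}d_\lambda+b_1$, which proves (i).
\end{proof}

\section{A Morawetz estimate at low frequency}\label{sec-low}

This section is needed only to make the estimates uniform in $T$.

\begin{lemma}[Morawetz estimate]\label{lem-mor}
Let $w\in W^{1,1}(I;L^2)$ be radial with frequencies in $|\xi|\le64$, and let $\norm w_{L^\infty L^2}\le\eps$. Suppose that
\[
\cL w=Q(w,w)+F+F',
\]
where $F,F'$ are radial with frequencies in $|\xi|\le128$. Put $W=(\eta[w],\bv[w])$ and $\norm{F'}_*=\norm{(\eta[F'],\bv[F'])}_{L^2L^1}$. If $\eps$ is small enough, then
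\[
\norm W_{LE_1}^2\lesssim\eps^2+\eps\norm F_{L^1L^2}+\norm{F'}_*\big(\norm W_{L^2L^\infty}+\norm W_{LE_1}\big).
\]
\end{lemma}

\begin{proof}
Write $W=(\eta,\bv)$, $r=|x|$, and
\[
\bp=K^{-2}\bv,\qquad \Phi(r)=\int_0^r\eta(r')\,r'dr',\qquad \by=-\Phi(r)\,x/r^2 .
\]
Then $\nabla\cdot\by=-\eta$. By H\"older's and Hardy's inequalities,
\begin{equation}\label{hardy}
\norm\by_{L^\infty}+\norm{\by/r}_{L^2}\lesssim\norm\eta_{L^2},\qquad
\norm{\by/r}_{L^\infty}\lesssim\norm\eta_{L^\infty},\qquad
\norm{r\by}_{L^\infty}\lesssim\norm\eta_{L^1}.
\end{equation}
Let $\mathbf j=K^2(\bp+\eta\bv)$ and $\varpi=\eta+|\bv|^2/2$. Apart from the forcing, the equations read
\[
\partial_t\eta=-\nabla\cdot\mathbf j,\qquad\partial_t\by=\mathbf j,\qquad\partial_t\bp=-\nabla\varpi .
\]
For $R\ge1$ put
\[
a=(R^2+r^2)^{-1/2},\qquad b=R^2a^3,\qquad X=ax,\qquad \cD=X\cdot\nabla+\tfrac12\nabla\cdot X .
\]
Then $\nabla X=b\,\mathrm{Id}+a^3x^\perp\otimes x^\perp$ and $\nabla\cdot X=a+b$, and $\cD$ is skew-adjoint. Also $|\nabla X|\lesssim a$ and $|\nabla^2X|+|\nabla a|+|\nabla b|\lesssim a^2$. The functional
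\[
\mathcal M=\int\big(\eta X+\tfrac12a\by\big)\cdot\bp\,dx
\]
is $O(\eps^2)$ by \eqref{hardy}. As $\bp$ is curl free and parallel to $x$, we have $\nabla(X\cdot\bp)=(X\cdot\nabla)\bp+b\bp$. Apart from the forcing, therefore,
\begin{equation}\label{Mdot}
\frac{d\mathcal M}{dt}=\angles{\mathbf j,(\cD+\tfrac b2)\bp}+\angles{\varpi,(\cD+\tfrac b2)\eta+\tfrac12\nabla a\cdot\by}.
\end{equation}

All multipliers below have smooth symbols and act on functions with bounded frequencies, so we may assume that their kernels are Schwartz functions. Put $\widetilde W=\angles\cdot^{-10}*|W|$, so that $|W|\lesssim\widetilde W$. We write $\simeq$ for equality up to an error $O(\int a^2\widetilde W^2dx)$. Note that $a(y)\lesssim\angles{x-y}a(x)$.

\emph{Quadratic terms.} The terms of \eqref{Mdot} that are quadratic in $\eta$ are
\[
\frac12\int b\eta^2\,dx+\frac12\int a^3\eta\Phi\,dx
=\frac12\int b\eta^2\,dx-\frac\pi2\int_0^\infty(a^3)'\Phi^2\,dr\ \ge\ \frac12\int b\eta^2\,dx .
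\]
The terms that are quadratic in $\bp$ are $\frac12\angles{[K^2,\cD]\bp,\bp}+\frac12\angles{bK^2\bp,\bp}$. Write $\nabla_\xi K^2=\varkappa(\xi)\xi$, where $\varkappa$ is smooth and radial, and put $\mathbf n=\varkappa(D)\bp$. Taylor expansion of $X$ in the kernel of the commutator gives
\[
\angles{[K^2,\cD]\bp,\bp}\simeq-\angles{\nabla X:\nabla^2\mathbf n,\bp}.
\]
In polar coordinates $(x^\perp\otimes x^\perp):\nabla^2=\partial_\theta^2+r\partial_r$, and $\partial_\theta^2\mathbf n=-\mathbf n$. Hence
\[
\nabla X:\nabla^2\mathbf n=b\Delta\mathbf n+a^3(r\partial_r\mathbf n-\mathbf n),
\]
and the last term is $O(a^2\widetilde W)$. Since $K^2+|\xi|^2\varkappa=\sech^2|\xi|$, the terms quadratic in $\bp$ are
\[
\simeq\frac12\angles{b\sech^2|D|\,\bp,\bp}\simeq\frac12\int b\,\big|\sech|D|\,\bp\big|^2dx .
\]

\emph{Cubic terms.} The two cubic terms in which $X$ is not differentiated are
\[
\angles{\eta\bv,K^2(X\cdot\nabla\bp)}+\tfrac12\angles{|\bv|^2,X\cdot\nabla\eta}.
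\]
Commute $K^2$ with $X$ in the first and integrate by parts in the second. The leading parts $\pm\int\eta\,\bv\cdot(X\cdot\nabla)\bv\,dx$ cancel. Using also $|\by|\lesssim\eps$, we find that the cubic terms are $O(\int(a|W|+\eps a^2)\widetilde W^2dx)$. The radial Sobolev inequality gives $|W|\lesssim\eps\angles x^{-1/2}$, so they are $O(\eps\int\angles x^{-3/2}\widetilde W^2dx)$. After integration in time this is $O(\eps\norm W_{LE_1}^2)$.

\emph{Forcing.} By \eqref{hardy}, $F$ contributes $O(\eps\norm F_{L^1L^2})$ to the time integral of $d\mathcal M/dt$. Likewise $F'$ contributes at most a constant times
\[
\norm{F'}_*\Big(\norm W_{L^2L^\infty}+\Big\Vert\int\frac{|\bp|}{|x|\angles x}\,dx\Big\Vert_{L^2(I)}\Big)
\lesssim\norm{F'}_*\big(\norm W_{L^2L^\infty}+\norm W_{LE_1}\big),
\]
where we summed over dyadic shells.

\emph{Conclusion.} Let $G$ be the right side of the asserted inequality, and let
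\[
L^2_{R_0}=\sup_{R\ge R_0}R^{-1}\norm W_{L^2(I\times\{|x|\le R\})}^2 .
\]
For $R\ge R_0$ we have $\iint a^2\widetilde W^2\lesssim R_0^{-1}L_{R_0}^2$. Also $b\gtrsim1/R$ on $|x|\le R$, and $\bv$ is the convolution of $\sech|D|\,\bp$ with a Schwartz function. Integrating \eqref{Mdot} and taking the supremum over $R\ge R_0$, we get
\[
L_{R_0}^2\lesssim G+R_0^{-1}L_{R_0}^2+\eps\norm W_{LE_1}^2 .
\]
Since $\norm W_{LE_1}^2\lesssim R_0L_{R_0}^2<\infty$, it suffices to fix $R_0$ large and then take $\eps$ small.
\end{proof}

\begin{proposition}\label{prop-low}
Let $u$ be a solution with $\eps=\norm u_{L^\infty L^2}$ small enough and $M=\sup_\lambda Z_\lambda(u)<\infty$. Then $Z_\lambda(u)\lesssim\eps+\eps^{1/2}M$ for $\lambda\le8$.
\end{proposition}

\begin{proof}
By \eqref{tri}, \eqref{U} and \eqref{S}, for $\mu\in2^\Z$ with $\mu\le8$,
\begin{equation}\label{Ylow}
\norm{\cL\dot u_\mu}_{L^2L^2}\lesssim\mu\sum_\nu\nu^{-1/4}\ell(\nu)\,\eps M\lesssim\mu\,\eps M .
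\end{equation}
So $Y_\lambda\lesssim\eps M$ for $\lambda\le8$.

Let $P=P_{\le16}$, with symbol $p$. Then $\cL Pu=Q(Pu,Pu)+\mathcal E$, where $\mathcal E$ is obtained by multiplying the symbols of $Q(u,u)$ by $p(\xi)-p(\xi_1)p(\xi_2)$. This factor vanishes if $|\xi|\ge64$, and also if $|\xi_1|,|\xi_2|\le8$. Hence $\mathcal E$ is a sum of rotation invariant sources of two types.
\begin{itemize}
\item[(a)] The inputs are $\dot u_\mu$ with $\mu\le1$ and $u_\nu$ with $8\le\nu\le64$. The factor equals $p(\xi_1+\xi_2)-p(\xi_2)$, where $\xi_1$ is the low frequency, so the size is $\mu$.
\item[(b)] The inputs are $u_\nu$ and $u_{\nu'}$ with $2\le\nu\sim\nu'$, and the output is localized by $\dot P_\mu$ with $\mu\le64$. The size is $\mu\nu^{-1/2}$.
\end{itemize}
By Lemma \ref{lem-res} the corrections have size $1$ and $\nu^{-1/2}$, respectively.

We estimate them as in Proposition \ref{prop-high}. The corrections of type (a) add up to $O(\eps^2)$ in $L^\infty L^2$ and to $O(\eps M)$ in $L^2L^2$. Their cubic remainders add up to $O(M^2)$ in $L^1L^2$. A correction of type (b) is
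\[
O(\mu\nu^{-1/2}\eps^2)\ \text{in }L^\infty L^2,\qquad O\big(\mu^{1/2}\nu^{-1/4}\ell(\nu/\mu)\,\eps M\big)\ \text{in }L^2L^2 ,
\]
and both bounds are summable in $\mu$ and $\nu$. Its cubic remainder is both
\[
O\big(\mu^{1/2}\ell(\nu/\mu)M^2\big)\ \text{in }L^1L^2\qquad\text{and}\qquad O(\nu^{-1/4}\eps M)\ \text{in the norm }\norm\cdot_* .
\]
The first of these bounds is summable over $\mu\nu\le1$, and the second over $\mu\nu>1$. Let $F'$ be the sum of the remainders with $\mu\nu>1$, so that $\norm{F'}_*\lesssim\eps M$.

Let $B$ be the sum of all corrections and put $w=Pu+B$. Then $\norm B_{L^2L^2}\lesssim\eps M$, $\norm w_{L^\infty L^2}\lesssim\eps$, and $W=(\eta[w],\bv[w])$ is $O(M)$ in $L^2L^\infty$. Moreover
\[
\cL w=Q(w,w)+F+F',
\]
where $F$ is the sum of the other cubic remainders and of $-Q(B,Pu+w)$. Thus $\norm F_{L^1L^2}\lesssim M^2$, and Lemma \ref{lem-mor} gives $\norm W_{LE_1}\lesssim\eps+\eps^{1/2}M$. The same bound holds for $(\eta[Pu],\bv[Pu])$, since $\norm B_{L^2L^2}\lesssim\eps M$.

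For $\mu\le8$, the function $\dot u_\mu$ is obtained from this pair by convolution with Schwartz kernels at scale $1/\mu$. So $\norm{\dot u_\mu}_{LE_\mu}\lesssim\eps+\eps^{1/2}M$. Lemma \ref{lem-rad} and \eqref{Ylow} now give the bound for $S_\lambda$, $\lambda\le8$.
\end{proof}

\section{A priori estimates}\label{sec-apriori}

In this section all solutions belong to $C(I;H^{s_0})$ for some $s_0>0$. We first show that their space-time norms are automatically finite, and deduce uniqueness.

\begin{lemma}[Difference estimate]\label{lem-diff}
Let $0<s\le\frac18$, and let $u,u'$ be solutions in $C(I;H^s)$ of norm at most $N$. Then
\[
\sup_\lambda\lambda^sA_\lambda(u)\le C,\qquad
\sup_\lambda\lambda^{-1/4}E_\lambda(u-u')\le C\norm{u(0)-u'(0)}_{L^2},
\]
where $C$ depends only on $s$, $N$ and an upper bound for $T$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $s$, $N$ and $T$. We have $E_\lambda\lesssim e_\lambda\lesssim\lambda^{-s}$, and $Z_\lambda\lesssim\lambda^{1/4}$ by \eqref{trivial}. Suppose that $Z_\lambda\lesssim\lambda^\gamma$ for some $\gamma\in[-s,\frac14]$. Then $d_\lambda\lesssim\lambda^\gamma$ and $\HH_\lambda(E,Z)\lesssim\lambda^{\gamma-s}$. For large $\lambda$, Proposition \ref{prop-high}(i) gives $Z_\lambda\lesssim\lambda^{-s}+\lambda^{\gamma-s/2}$. After finitely many steps we reach $Z_\lambda\lesssim\lambda^{-s}$, which is the first claim.

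Now take all norms on a subinterval $[t_0,t_0+\tau]$ with $\tau\le1$. With $U$ and $z$ as in Proposition \ref{prop-high}(iii), we have $\alpha_\lambda(U)\lesssim\lambda^{-s}$. Put
\[
\Delta=\sup_\lambda\lambda^{-1/4}A_\lambda(z)<\infty,\qquad\Delta_0=\sup_\lambda\lambda^{-1/4}\norm{z_\lambda(t_0)}_{L^2}.
\]
If $\Lambda$ is large and $\lambda\ge\Lambda$, that proposition gives
\[
\lambda^{-1/4}A_\lambda(z)\le C\Delta_0+C\lambda^{-s}\ell(\lambda)^2\Delta\le C\Delta_0+\tfrac12\Delta .
\]
For $\lambda<\Lambda$ we use \eqref{crude2}, Duhamel's formula and $S_\lambda\lesssim\tau^{1/2}\lambda^{1/4}E_\lambda$. They give $\lambda^{-1/4}A_\lambda(z)\le C\Delta_0+C_\Lambda\tau^{1/2}\Delta$. So $\Delta\lesssim\Delta_0$ if $\tau$ is small. Iterating over consecutive subintervals proves the second claim.
\end{proof}

\begin{lemma}[Critical bounds]\label{lem-crit}
The following holds if $\eps_0>0$ is small enough.
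\begin{enumerate}
\item[(a)] If $\norm u_{L^\infty L^2}\le\eps_0$, then $\sup_\lambda A_\lambda\lesssim\norm u_{L^\infty L^2}$.
\item[(b)] For each $N\ge1$ there is $\Lambda_*\ge16$ with the following property. If $T\le N$, $\norm u_{L^\infty L^2}\le N$, and $E_\lambda\le\eps_0$ for all $\lambda\ge N$, then
\[
A_\lambda\lesssim\eps_0\,p_\lambda\quad\text{for all }\lambda,\qquad\text{where } p_\lambda=\max\big(1,(\Lambda_*/\lambda)^{1/8}\big).
\]
\end{enumerate}
The implicit constants are absolute.
\end{lemma}

\begin{proof}
(a) Let $\eps=\norm u_{L^\infty L^2}$. By Lemma \ref{lem-diff}, $M=\sup_\lambda Z_\lambda$ is finite. Since $e_\lambda\lesssim\eps$ and $d_\lambda\lesssim M$, Propositions \ref{prop-high}(i) and \ref{prop-low} give $M\lesssim\eps+\eps^{1/2}M$. Hence $M\lesssim\eps$.

(b) Choose $\Lambda_1\ge16N$ with $N(N/\Lambda_1)^{1/4}\le\eps_0$. Then $e_\lambda\lesssim\eps_0$ for $\lambda\ge\Lambda_1$. By \eqref{trivial} with $s=0$, we can choose $\Lambda_*\ge\Lambda_1$ so that $A_\lambda\le\eps_0p_\lambda$ for $\lambda<\Lambda_1$. Let $M=\sup_\lambda Z_\lambda/p_\lambda$, which is finite. For $\lambda\ge\Lambda_1$ we have $d_\lambda\lesssim Mp_\lambda$ and $\HH_\lambda(E,Z)\lesssim\eps_0Mp_\lambda$. Proposition \ref{prop-high}(i) gives $M\lesssim\eps_0+\eps_0^{1/2}M$, so $M\lesssim\eps_0$.
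\end{proof}

\begin{lemma}[Persistence of regularity]\label{lem-pers}
There is $\eps_1>0$ with the following property. Let $u$ be a solution with $\norm{u(0)}_{L^2}\le N$ and $A_\lambda\le\eps p_\lambda$ for all $\lambda$, where $\eps\le\eps_1$ and $\Lambda_*\ge16$. Then for every $s\ge0$,
\begin{equation}\label{pers}
\sum_\lambda\lambda^{2s}A_\lambda^2\le C(s,N,\Lambda_*)\big(\norm{u(0)}_{H^s}^2+\eps^2\big).
\end{equation}
If a family of such solutions has its data in a compact subset of $H^s$, the series converges uniformly over the family.
\end{lemma}

\begin{proof}
For $\Lambda\ge\Lambda_*$ put $\beta(\Lambda)=\sup_{\lambda\ge\Lambda}\alpha_\lambda$. The hypothesis gives $\beta(\Lambda)\lesssim\eps$. By Proposition \ref{prop-high}(ii),
\[
A_\lambda\le C\norm{u_\lambda(0)}_{L^2}+C\beta(\Lambda)\sum_{\nu\ge\lambda/8}(\lambda/\nu)^{1/8}A_\nu\qquad(\lambda\ge\Lambda).
\]
Let $g_\lambda$ be a positive nondecreasing weight with $g_{2\lambda}\le2^\sigma g_\lambda$. Then $g_\lambda\le8^\sigma g_\nu$ in the sum. If $8^\sigma\beta(\Lambda)$ is smaller than an absolute constant, Schur's test and absorption give
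\begin{equation}\label{weight}
\sum_{\lambda\ge\Lambda}g_\lambda^2A_\lambda^2\lesssim\sum_{\lambda\ge\Lambda}g_\lambda^2\norm{u_\lambda(0)}_{L^2}^2+\eps^2g_\Lambda^2 .
\end{equation}
To justify the absorption, first replace $g_\lambda$ by $\min(g_\lambda,n)$ and recall that $A\in\ell^2$ by Lemma \ref{lem-diff}. Then let $n\to\infty$.

For $\sigma\le2$ we may take $\Lambda=\Lambda_*$, provided $\eps_1$ is small. With $g_\lambda=\lambda^s$ this proves \eqref{pers} for $s\le2$.

Let $\sigma>2$ and put $\Lambda'=\Lambda_*+\norm{u(0)}_{H^1}$. The case $g_\lambda=\lambda$ of \eqref{weight} and the hypothesis show that $A_\lambda\lesssim(\Lambda'/\lambda)^{1/8}$ for all $\lambda$. Hence $\beta(\Lambda)\lesssim(\Lambda'/\Lambda)^{1/8}$, and \eqref{weight} holds for some $\Lambda\sim_\sigma\Lambda'$. Since $\norm{u(0)}_{H^1}^s\le N^{s-1}\norm{u(0)}_{H^s}$, we obtain \eqref{pers} for $s>2$.

Finally, given a compact subset of $H^s$, choose $\theta_\lambda\uparrow\infty$ with $\theta_{2\lambda}\le2\theta_\lambda$ such that $\sum\lambda^{2s}\theta_\lambda^2\norm{f_\lambda}_{L^2}^2$ is bounded on it. Apply \eqref{weight} with $g_\lambda=\lambda^s\theta_\lambda$ and $\sigma=s+1$. If $\sigma>2$, the data are bounded in $H^1$, so the same $\Lambda$ serves the whole family.
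\end{proof}

We now fix $\eps_0\le1$ so small that the conclusions of Lemma \ref{lem-crit} imply the hypothesis of Lemma \ref{lem-pers}. Note that \eqref{pers} gives $u\in C(I;H^s)$ whenever $u(0)\in H^s$.

\section{Proof of Theorem \ref{thm-local} and Theorem \ref{thm-global}}\label{sec-proof}

\subsection{Proof of Theorem \ref{thm-local}}
Uniqueness follows from Lemma \ref{lem-diff}. Let $\norm{u_0}_{H^s}\le N_0$. Choose $N=N(s,N_0)\ge N_0+1$ such that $\norm{P_\lambda u_0}_{L^2}\le\eps_0/2$ for $\lambda\ge N$.

Assume first that $u_0\in H^1$ as well, and let $u$ be the maximal $H^1$ solution. Suppose that on $[0,T]$, with $T\le1$,
\begin{equation}\label{boot}
\norm{u(t)-e^{-it\omega}u_0}_{L^2}\le\eps_0/2 .
\end{equation}
Lemmas \ref{lem-crit}(b) and \ref{lem-pers} then give $\norm u_{L^\infty H^s}\le C(s,N_0)$, together with a bound in $H^1$ that is independent of $T$. We use \eqref{crude1} for frequencies below $n$ and the $H^s$ bound for those above. This gives
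\[
\norm{u(t)-e^{-it\omega}u_0}_{L^2}\lesssim Tn^{1/2}N^2+C(s,N_0)n^{-s}.
\]
Take $n$ large and then $T\le T_0(s,N_0)$, so that the left side is at most $\eps_0/4$. By continuity, the solution exists and satisfies \eqref{boot} on $[0,T_0]$.

For general $u_0$, consider the solutions with data $P_{\le n}u_0$. By Lemma \ref{lem-diff} each of their dyadic pieces is a Cauchy sequence in $C([0,T_0];L^2)$. By Lemma \ref{lem-pers} their high frequency tails are uniformly small in $H^s$. They therefore converge in $C([0,T_0];H^s)$ to a solution, which satisfies \eqref{boot} and conserves $\mathcal H$. The same argument applies to any sequence of data converging in $H^s$, and proves continuous dependence.

Finally, suppose that $T^*<\infty$, that $u$ is bounded in $L^2$, and that the $\limsup$ in the theorem is less than $\eps_0$. Then Lemma \ref{lem-crit}(b) applies on every interval $[0,T]$ with $T<T^*$, with the same $N$. Lemma \ref{lem-pers} bounds $u$ in $H^s$ on $[0,T^*)$. The solution therefore extends beyond $T^*$, a contradiction. \qed

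\subsection{Proof of Theorem \ref{thm-global}}
Let $s>0$ and let $u$ be the maximal solution. The embedding $H^{1/2}\subset L^4$ gives $|\mathcal H-\frac12\norm u_{L^2}^2|\lesssim\norm u_{L^2}^3$. If $\delta\le\eps_0/2$ is small, conservation of $\mathcal H$ and continuity imply that $\norm{u(t)}_{L^2}\le2\norm{u_0}_{L^2}$ throughout the lifespan. Lemma \ref{lem-crit}(a) and Lemma \ref{lem-pers}, with $\Lambda_*=16$ and $\eps\sim\norm{u_0}_{L^2}$, give
\begin{equation}\label{final}
\sum_\lambda\lambda^{2s}A_\lambda(u)^2\le C_s\norm{u_0}_{H^s}^2
\end{equation}
on every interval $[0,T]$ of existence. The constant does not depend on $T$. So $u$ is global, and \eqref{mainbound} follows from \eqref{S}. Uniqueness and continuous dependence follow from Theorem \ref{thm-local}.

Let $s=0$, and let $u^n$ be the global smooth solutions with data $P_{\le n}u_0$. They satisfy \eqref{final} with $s=0$, and by Lemma \ref{lem-pers} their high frequency tails are uniformly small in $L^\infty(\R;L^2)$. By \eqref{crude1}, each $u^n_\lambda$ is Lipschitz in time with values in $L^2$, uniformly in $n$. Along a subsequence, $u^n(t)$ therefore converges weakly in $L^2$ for every $t$, to some $u(t)$.

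The embedding of radial $H^1$ functions into $L^4$ is compact \cite{Strauss}, and $K\cR$ is bounded on $L^4$. Hence $\eta[u^n_\nu(t)]$ and $\bv[u^n_\nu(t)]$ converge strongly in $L^4$ for each $\nu$. Together with \eqref{crude0}, this shows that
\[
P_\lambda Q(u^n,u^n)(t)\to P_\lambda Q(u,u)(t)\quad\text{in }L^2,
\]
boundedly in $t$. By Duhamel's formula and dominated convergence, $u^n_\lambda\to u_\lambda$ in $L^2$, locally uniformly in time. In view of the tail bound, $u^n\to u$ in $C([-T,T];L^2)$ for every $T$. Thus $u$ is a solution, it conserves $\mathcal H$, and it inherits \eqref{final} and \eqref{mainbound}.

It remains to prove \eqref{decay}. For fixed $n$, the function $P_{\le n}(\eta,\bv)$ belongs to $L^2(\R;L^\infty)$ and is Lipschitz in time with values in $L^\infty$. It therefore tends to zero in $L^\infty$ as $t\to\pm\infty$. Being bounded in $L^2$, it also tends to zero in $L^4$. By \eqref{final}, the remainder $(1-P_{\le n})(\eta,\bv)$ tends to zero in $X^0\subset L^2\times(L^4)^2$ as $n\to\infty$, uniformly in time. This gives \eqref{decay}. \qed

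\begin{thebibliography}{99}

\bibitem{AIT} T. Alazard, M. Ifrim and D. Tataru, \emph{A Morawetz inequality for water waves}, Amer. J. Math. \textbf{144} (2022), 607--699.

\bibitem{Dinvay} E. Dinvay, \emph{On well-posedness of a dispersive system of the Whitham--Boussinesq type}, Appl. Math. Lett. \textbf{88} (2019), 13--20.

\bibitem{DDK} E. Dinvay, D. Dutykh and H. Kalisch, \emph{A comparative study of bi-directional Whitham systems}, Appl. Numer. Math. \textbf{141} (2019), 248--262.

\bibitem{DST} E. Dinvay, S. Selberg and A. Tesfahun, \emph{Well-posedness for a dispersive system of the Whitham--Boussinesq type}, SIAM J. Math. Anal. \textbf{52} (2020), 2353--2382; arXiv:1902.09438.

\bibitem{Emerald} L. Emerald, \emph{Local well-posedness result for a class of non-local quasi-linear systems and its application to the justification of Whitham--Boussinesq systems}, arXiv:2206.09213.

\bibitem{GN} Z. Guo and K. Nakanishi, \emph{Small energy scattering for the Zakharov system with radial symmetry}, Int. Math. Res. Not. (2014); arXiv:1203.3959.

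\bibitem{GW} Z. Guo and Y. Wang, \emph{Improved Strichartz estimates for a class of dispersive equations in the radial case and their applications to nonlinear Schr\"odinger and wave equations}, J. Anal. Math. \textbf{124} (2014), 1--38.

\bibitem{IPT} M. Ifrim, B. Pineau and D. Tataru, \emph{Rough global solutions for 3D gravity waves with nonlocalized data}, arXiv:2611.36584.

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Well-posedness and dispersive decay of small data solutions for the Benjamin--Ono equation}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019); arXiv:1701.08476.

\bibitem{Kato} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Adv. Math. Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.

\bibitem{KK} C. E. Kenig and K. D. Koenig, \emph{On the local well-posedness of the Benjamin--Ono and modified Benjamin--Ono equations}, Math. Res. Lett. \textbf{10} (2003), 879--895.

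\bibitem{KT} H. Koch and N. Tzvetkov, \emph{On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$}, Int. Math. Res. Not. (2003), no. 26, 1449--1464.

\bibitem{KM} C. Kwak and C. Mu\~noz, \emph{Local energy decay for small radial solutions of the two-dimensional Hamiltonian $abcd$ Boussinesq system}, arXiv:2611.23995.

\bibitem{Paulsen} M. O. Paulsen, \emph{Long time well-posedness of Whitham--Boussinesq systems}, Nonlinearity \textbf{35} (2022), 6284--6348.

\bibitem{PSTT} D. Pilod, S. Selberg, N. S. Taki and A. Tesfahun, \emph{Improved existence time for the Whitham equation and a Whitham--Boussinesq system}, arXiv:2508.08809.

\bibitem{Shatah} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{Stein} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

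\bibitem{Strauss} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem{Tesfahun} A. Tesfahun, \emph{Long-time existence for a Whitham--Boussinesq system in two dimensions}, arXiv:2201.03628.

\end{thebibliography}

\end{document}
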